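\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dC}{d_{\mathrm{C}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Dir}{Dir}

\begin{document}

\title{\bf\large Sharp rates for the steady-state Dirichlet approximation of the Wright-Fisher model in non-smooth metrics}
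\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distribution of the Wright-Fisher chain with $N$ individuals and parent independent mutation converges to a Dirichlet distribution with parameters $\beta_1,\ldots,\beta_K$. An error bound of order $1/N$ is known for test functions with four bounded derivatives. We prove that Lipschitz continuity suffices: the Wasserstein distance has exact order $1/N$ for all parameters. We also prove that the error over convex sets, and the total variation distance to the Dirichlet-multinomial distribution, have exact order $N^{-\theta}$ with $\theta=\min\{1,\beta_1,\ldots,\beta_K\}$. For continuously differentiable test functions we compute the coefficient of $1/N$. The proofs combine Stein's method for the prelimit chain with a one-dimensional quadrature estimate.
\end{abstract}

\section{Introduction}

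We study the stationary distribution of the Wright-Fisher model \citep{Wright31} with $N$ individuals, $K\ge2$ allele types and parent independent mutation. The vector $X(t)$ of type counts in generation $t$ is a Markov chain on $\nabla_N$, where
\[
\nabla_n=\Big\{k\in\Z^K: k_i\ge0,\ \sum_{i=1}^K k_i=n\Big\}.
\]
Given mutation probabilities $p=(p_1,\ldots,p_K)$ with $p_i>0$ and $\Sigma=\sum_i p_i<1$, its transitions are multinomial:
\begin{equation}\label{eq:chain}
X(t+1)\mid \{X(t)=k\}\ \sim\ \Mult\big(N,\ (1-\Sigma)k/N+p\big).
\end{equation}
All transition probabilities are positive, so there is a unique stationary distribution $\pi$. We write $U$ for the stationary vector of type frequencies, so that $NU\sim\pi$.

We will also use the description of the chain in terms of individuals. Every child picks a uniform parent from the previous generation. With probability $p_i$ the child is a mutant of type $i$, and with probability $1-\Sigma$ it inherits the type of its parent. All of these choices are independent. Throughout, mutation is rare in the usual sense that
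\begin{equation}\label{eq:scaling}
p_i=\frac{\beta_i}{2N},\qquad 1\le i\le K,
\end{equation}
for a fixed $\beta\in(0,\infty)^K$. Then $U$ converges in distribution to a Dirichlet vector $Z$ as $N\to\infty$.

Several bounds on $|\E h(U)-\E h(Z)|$ are known. For $K=2$, \citet{EN77} obtained the order $1/N$ when $h$ has six bounded derivatives. For general $K$, \citet{GRR17} obtained the order $N^{-1/2}$ when $h$ has Lipschitz second derivatives. For indicators of convex sets their bound has order $N^{-1/8}$ if $\min_i\beta_i\ge1$, and is weaker otherwise. \citet[Theorem~1.1 of the arXiv version]{BG25} proved a bound of order $N^{-1}+N^{2-\beta_K/2}$ when $h$ has four bounded derivatives, and expected that the second term could be removed. \citet{CXXZ24} compared the chain with the Wright-Fisher diffusion uniformly in time, again for $h$ with four bounded derivatives. Letting time tend to infinity in their result gives the order $1/N$ for every $\beta$. To our knowledge, the order $1/N$ has not been obtained with less smoothness, and the correct order for non-smooth test functions has not been identified. We determine it here, after defining the approximating distributions and the metrics.

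Let $s=\sum_i\beta_i$. We identify a point $x\in\R^K$ whose coordinates sum to one with its first $K-1$ coordinates. The vector $Z\sim\Dir(\beta)$ has density
\[
\psi(x)=\frac{\Gamma(s)}{\prod_{i=1}^K\Gamma(\beta_i)}\prod_{i=1}^K x_i^{\beta_i-1},\qquad x_1,\ldots,x_K>0.
\]
Since $U$ is discrete, a comparison in total variation needs a lattice version of $Z$. We take the vector $V$ defined by $NV\mid Z\sim\Mult(N,Z)$, so that $NV$ is Dirichlet-multinomial.

As in \citet{BG25}, let $\cM_j$ be the class of functions on $\R^{K-1}$ whose partial derivatives of orders $1,\ldots,j$ are bounded by one. We use the metrics
\begin{align*}
d_{\cM_j}(U,Z)&=\sup_{h\in\cM_j}|\E h(U)-\E h(Z)|, &
\dC(U,Z)&=\sup_{S\text{ convex}}|\IP(U\in S)-\IP(Z\in S)|,\\
\dW(U,Z)&=\sup_{h\in\mathrm{Lip}_1}|\E h(U)-\E h(Z)|, &
\dTV(U,V)&=\sup_{S}|\IP(U\in S)-\IP(V\in S)|,
\end{align*}
where $\mathrm{Lip}_1$ is the class of $1$-Lipschitz functions for the $\ell^1$ norm of $\R^K$. Note that $d_{\cM_j}\le\dW$ for all $j\ge1$.

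\begin{theorem}\label{thm:main}
Assume \eqref{eq:scaling} and let $\theta=\min\{1,\beta_1,\ldots,\beta_K\}$. There are positive constants $c$, $C$ and $N_0$, depending only on $\beta$, such that for all $N\ge N_0$,
\begin{gather}
cN^{-1}\le d_{\cM_4}(U,Z)\le\dW(U,Z)\le CN^{-1},\label{eq:W}\\
cN^{-\theta}\le\dC(U,Z)\le CN^{-\theta},\label{eq:C}\\
cN^{-\theta}\le\dTV(U,V)\le CN^{-\theta}.\label{eq:TV}
\end{gather}
\end{theorem}

For a fixed test function with one continuous derivative, the leading term is explicit.

\begin{theorem}\label{thm:constant}
Assume \eqref{eq:scaling}, let $h\in C^1(\R^{K-1})$, and set $Dh(x)=\sum_{i=1}^{K-1}(\beta_i-sx_i)\partial_ih(x)$. Then
\begin{equation}\label{eq:constant}
\lim_{N\to\infty}N\big(\E h(U)-\E h(Z)\big)
=-\frac5{12}\,\E Dh(Z)+\frac{7s-2}{12}\Cov\Big(h(Z),\sum_{i=1}^K\beta_i\log Z_i\Big).
\end{equation}
\end{theorem}

We make four remarks. First, \eqref{eq:W} strengthens the theorem of \citet{BG25}, and the steady-state consequence of \citet{CXXZ24}, by replacing four derivatives with a Lipschitz condition. It also shows that their order $1/N$ cannot be improved. Second, \eqref{eq:C} improves the order $N^{-1/8}$ of \citet{GRR17} to $N^{-1}$ when $\min_i\beta_i\ge1$, with no logarithmic loss at the critical value $\beta_i=1$. Third, \eqref{eq:TV} implies that the type counts in a sample of size $n$, drawn without replacement from the stationary population, are within $CN^{-\theta}$ in total variation of the Dirichlet-multinomial sampling formula, uniformly in $n\le N$. Fourth, we do not track how the constants in Theorem~\ref{thm:main} depend on $\beta$, whereas the smooth-function bounds of \citet{GRR17} and \citet{CXXZ24} have explicit constants.

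Our main tool is Stein's method \citep{Stein72} in the generator form of \citet{B88}. We follow the prelimit approach of \citet{B22} and \citet{BG25}, in which one solves the Stein equation of the Markov chain and then averages it over the approximating distribution. We also use the genealogical coupling of \citet{BG25} to control the solution.

The difference lies in how the average is estimated. \citet{BG25} interpolate the solution and compare the generators of the chain and of the diffusion pointwise, by Taylor expansion. This is the step that requires four derivatives. We average over the Dirichlet-multinomial distribution, which lives on the state space of the chain, and make no pointwise comparison. The average turns out to be the error of a quadrature rule for the Dirichlet distribution. The rule has product form, and mutation moves its nodes to just the positions that make it accurate to second order, even at the boundary of the simplex. Only two differences of the Stein solution are then needed, and the loss of ancestral lines provides them even for discontinuous test functions.

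Section~2 outlines the argument, states the technical results, and deduces the two theorems from them. The technical results are proved in the appendices.

\section{Proof of the main theorems}

\subsection{Notation}

\begin{itemize}
\item The constants $c,C>0$, and those implied by $\bigo(\cdot)$, depend only on $\beta$ and may change from line to line. We always take $N$ sufficiently large in terms of $\beta$. We write $e_i$ for the $i$th unit vector and $\mu(f)=\int f\,d\mu$, and we fix an integer $m>2s+2$.

\item For $b>0$ let
\[
w_b(k)=\frac{\Gamma(k+b)}{\Gamma(b)\,k!}\quad(k=0,1,\ldots),\qquad v_b(y)=\frac{y^{b-1}}{\Gamma(b)}\quad(y>0),
\]
and set both functions to zero elsewhere. Then $\sum_kw_b(k)z^k=(1-z)^{-b}$. The expansion of \citet{Fields66} for a ratio of gamma functions gives, for $k\ge0$,
\begin{equation}\label{eq:fields}
w_b(k)=v_b(z)\Big(1-\frac{b(b-1)(b-2)}{24z^2}+\bigo(z^{-4})\Big),\qquad z=k+\frac b2 .
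\end{equation}
The law of $NV$ is $\nu(k)=\prod_iw_{\beta_i}(k_i)/w_s(N)$, $k\in\nabla_N$.

\item For $f:\nabla_N\to\R$, the Bernstein polynomial is $Bf(x)=\E f(Y)$ with $Y\sim\Mult(N,x)$. Let $P$ be the transition operator of \eqref{eq:chain}. Recall that $\Sigma=s/(2N)$, and put
\begin{equation}\label{eq:Mgamma}
M=\frac N{1-\Sigma}=N+\frac s2+\bigo(N^{-1}),\qquad
\gamma_i=\frac{\beta_i}{2(1-\Sigma)}=\frac{\beta_i}2+\frac{\beta_is}{4N}+\bigo(N^{-2}).
\end{equation}
Then $N\le M\le2N$, $M=N+\sum_i\gamma_i$, and
\begin{equation}\label{eq:PB}
Pf(k)=Bf\Big(\frac{k+\gamma}M\Big),\qquad \nu(f)=\E Bf(Z).
\end{equation}

\item For $f:\nabla_n\to\R$, define $\Delta_{ij}f:\nabla_{n-1}\to\R$ by $\Delta_{ij}f(k)=f(k+e_i)-f(k+e_j)$. For $1\le L\le R\le N$, let $\cF(L,R)$ be the class of $f:\nabla_N\to\R$ such that, for all $i,j,i',j'$,
\[
|f|\le1,\qquad|\Delta_{ij}f|\le\frac1R,\qquad|\Delta_{ij}\Delta_{i'j'}f|\le\frac1{LR}.
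\]

\item Our errors are expressed through
\begin{equation}\label{eq:eps}
\eps_b(L,R)=\begin{cases}
N^{-b}L^{b-1}R^{-1},&b<1,\\
N^{-2}+(NLR)^{-1},&b=1,\\
N^{-b'}R^{b'-2},&b>1,\quad\text{where }b'=\min\{b,3/2\}.
\end{cases}
\end{equation}
In all three cases $\eps_b(L,R)\ge N^{-2}$.
\end{itemize}

\subsection{Outline of the proof}

The upper bounds in Theorem~\ref{thm:main} are proved in three steps.
\begin{enumerate}
\item \textbf{Stein factors.} We write the solution of the Stein equation as a sum over generations, and show that each summand is a multiple of a function in some $\cF(L,R)$.
\item \textbf{The one-step error.} For a slight modification $\tilde\nu$ of $\nu$, we bound $\tilde\nu(Pf-f)$ over $f\in\cF(L,R)$. Summing over generations compares $U$ with $V$.
\item \textbf{Removing the lattice.} We compare $V$ with $Z$.
\end{enumerate}

\subsubsection{Stein factors}

For $h:\nabla_N\to\R$ and $t\ge0$, let
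\[
f_t=P^th-\pi(h),\qquad L_t=\min\{t+1,N\}.
\]
The functions $f_t$ tend to zero geometrically fast, so $f=-\sum_{t\ge0}f_t$ solves the Stein equation $Pf-f=h-\pi(h)$. Hence, for any finite measure $\mu$ on $\nabla_N$,
\begin{equation}\label{eq:stein}
\mu\big(h-\pi(h)\big)=-\sum_{t=0}^\infty\mu(Pf_t-f_t).
\end{equation}
We estimate the summands separately, using the next lemma. It is proved in Appendix~\ref{app:onestep}.

\begin{lemma}\label{lem:factors}
There is a constant $C$ such that the following hold for all $t\ge0$.
\begin{enumerate}
\item[(a)] If $0\le h\le1$, then $C^{-1}e^{\Sigma t}f_t\in\cF(L_t,L_t)$.
\item[(b)] If $|h(k)-h(k')|\le\|k-k'\|_1/N$ for all $k,k'$, then $C^{-1}e^{\Sigma t}f_t\in\cF(L_t,N)$.
\end{enumerate}
\end{lemma}

\subsubsection{The one-step error}

By \eqref{eq:PB}, $\nu(Pf-f)$ is the error made when $\E Bf(Z)$ is replaced by a sum over the nodes $(k+\gamma)/M$ with weights $\nu(k)$. In a coordinate with $\beta_i=1$ this is essentially the midpoint rule, whose endpoint error would cost a factor $\log N$ in \eqref{eq:TV}. We remove that error by the classical device of changing the endpoint weight. Let $\kappa_i=1/12$ if $\beta_i=1$, and $\kappa_i=0$ otherwise. Define
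\[
\tilde w_i(k)=w_{\beta_i}(k)-\kappa_i1\{k=0\},\qquad
\tilde\nu(k)=\frac{\prod_{i=1}^K\tilde w_i(k_i)}{w_s(N)}\quad(k\in\nabla_N).
\]
We do not normalise $\tilde\nu$. We have $0\le\tilde\nu\le\nu$, and $\nu(k_i=0)=(s-1)/(N+s-1)$ when $\beta_i=1$. Therefore
\begin{equation}\label{eq:nutilde}
\sum_{k\in\nabla_N}|\nu(k)-\tilde\nu(k)|\le C/N.
\end{equation}

The one-dimensional quadrature rule compares the measures
\[
\lambda_i=\sum_{k\ge0}\tilde w_i(k)\,\delta_{k+\gamma_i}\qquad\text{and}\qquad
\mu_i(dy)=v_{\beta_i}(y)\,dy-\kappa_i\delta_0(dy)
\]
on $[0,\infty)$, the second of which may be signed.

\begin{lemma}\label{lem:quad}
Let $1\le L\le R\le N$. Suppose that $F\in C^m([0,\infty))$ vanishes on $[M,\infty)$ and satisfies
\begin{equation}\label{eq:Fbounds}
|F|\le1,\qquad|F'|\le\frac1R,\qquad|F^{(j)}(y)|\le\frac{(1+y)^{1-j/2}}{LR}\quad(2\le j\le m).
\end{equation}
Then $|\lambda_i(F)-\mu_i(F)|\le CN^{\beta_i}\eps_{\beta_i}(L,R)$ for $1\le i\le K$.
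\end{lemma}

Lemma~\ref{lem:quad} is proved in Appendix~\ref{app:quad}. In Appendix~\ref{app:onestep} we apply it one coordinate at a time to obtain the central estimate.

\begin{proposition}\label{prop:onestep}
If $1\le L\le R\le N$ and $f\in\cF(L,R)$, then
\[
|\tilde\nu(Pf-f)|\le C\sum_{i=1}^K\eps_{\beta_i}(L,R).
\]
\end{proposition}

\subsubsection{Removing the lattice}

The vector $NV$ counts the colours in $N$ draws from a P\'olya urn. The first assertion below is due to \citet{Janson20}, who extended a Wasserstein bound of \citet{GR13}. For completeness, Appendix~\ref{app:polya} proves the whole lemma.

\begin{lemma}\label{lem:polya}
There is a coupling of $V$ and $Z$ under which $\|V-Z\|_1\le C/N$ almost surely. In particular, $\dW(V,Z)\le C/N$. Moreover, $\dC(V,Z)\le CN^{-\theta}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the upper bounds]
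Let $h$ be as in part (a) or part (b) of Lemma~\ref{lem:factors}. Put $R_t=L_t$ in case (a) and $R_t=N$ in case (b). In both cases $|h-\pi(h)|\le2$. Take $\mu=\tilde\nu$ in \eqref{eq:stein}, and apply \eqref{eq:nutilde}, Lemma~\ref{lem:factors} and Proposition~\ref{prop:onestep}. This gives
\[
|\nu(h)-\pi(h)|\le\frac CN+C\sum_{i=1}^K\sum_{t=0}^\infty e^{-\Sigma t}\eps_{\beta_i}(L_t,R_t).
\]
For $t\ge N$ we have $\eps_b(L_t,R_t)=\eps_b(N,N)\le2N^{-2}$. Since $\sum_te^{-\Sigma t}\le CN$, these terms contribute $\bigo(1/N)$. For the terms with $t<N$, the definition \eqref{eq:eps} gives
\[
\begin{array}{c|c|c}
&\sum_{L=1}^N\eps_b(L,L)&\sum_{L=1}^N\eps_b(L,N)\\[3pt]\hline
\rule{0pt}{14pt}b<1&N^{-b}\sum_LL^{b-2}\le CN^{-b}&N^{-b-1}\sum_LL^{b-1}\le CN^{-1}\\[3pt]
b=1&N^{-1}+N^{-1}\sum_LL^{-2}\le CN^{-1}&N^{-1}+N^{-2}\sum_LL^{-1}\le CN^{-1}\\[3pt]
b>1&N^{-b'}\sum_LL^{b'-2}\le CN^{-1}&N^{-1}
\end{array}
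\]
The first column of sums yields $\dTV(U,V)\le CN^{-\theta}$, and the second yields $\dW(U,V)\le C/N$. Since $\dC\le\dTV$, the upper bounds in \eqref{eq:W} and \eqref{eq:C} now follow from Lemma~\ref{lem:polya} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of the lower bounds]
The variables $U_1$, $V_1$ and $Z_1$ all have mean $q=\beta_1/s$, and
\[
\Var Z_1=\frac{q(1-q)}{1+s},\qquad\Var V_1=\Big(1+\frac sN\Big)\Var Z_1.
\]
Conditioning on the previous generation gives $\Var U_1=q(1-q)/N+(1-1/N)(1-\Sigma)^2\Var U_1$. Hence
\[
\Var U_1=\frac{q(1-q)}{1+s(1-\frac1N)(1-\frac s{4N})}=\Big(1+\frac{s+s^2/4}{(1+s)N}+\bigo(N^{-2})\Big)\Var Z_1.
\]
Because $0<(s+s^2/4)/(1+s)<s$, the moment $\E U_1^2$ differs from each of $\E Z_1^2$ and $\E V_1^2$ by at least $c/N$. A fixed positive multiple of $x_1^2$ agrees on the simplex with a function in $\cM_4$. This proves the lower bound in \eqref{eq:W}, and the one in \eqref{eq:TV} when $\theta=1$.

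For \eqref{eq:C}, choose $i$ with $\beta_i$ minimal. The convex sets $\{j/N<x_i<(j+1)/N\}$, $0\le j<N$, have probability zero for $U$. For $Z$, one of them has probability at least $1/N$, and the one with $j=0$ has probability at least $cN^{-\beta_i}$.

It remains to prove the lower bound in \eqref{eq:TV} when $\theta=\beta_i<1$. Let $S=\{k:k_i=0\}$. The marginal of $\nu$ is $\nu(k_i=n)=w_\theta(n)w_{s-\theta}(N-n)/w_s(N)$, so $\nu(S)\ge cN^{-\theta}$ and
\[
\frac{\nu(P1_S)}{\nu(S)}=\sum_{n=0}^Nw_\theta(n)\frac{w_{s-\theta}(N-n)}{w_{s-\theta}(N)}\Big(1-\frac{n+\gamma_i}M\Big)^N.
\]
By \eqref{eq:fields} and $(1+N)/(1+N-n)\le1+n$, the summand is at most $Cw_\theta(n)(1+n)e^{-n/2}$. By dominated convergence the sum tends to
\[
\sum_{n\ge0}w_\theta(n)e^{-n-\theta/2}=\big(2\sinh(1/2)\big)^{-\theta}<1.
\]
Since $\pi(P1_S)=\pi(S)$, we conclude that $2\dTV(U,V)\ge|\nu(P1_S)-\nu(S)|\ge cN^{-\theta}$.
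\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

\begin{proof}
Write $\Lambda(h)$ for the right-hand side of \eqref{eq:constant}. In this proof we identify $k\in\nabla_N$ with $k/N$ when applying $P$, $B$ and $\nu$ to functions on the simplex, and implied constants may depend on the polynomial $f$ below.

\emph{Reductions.} By \eqref{eq:W}, the functionals $h\mapsto N(\E h(U)-\E h(Z))$ are bounded in the $C^1$ norm on the simplex, uniformly in $N$. The functional $\Lambda$ is also bounded in this norm. We may therefore assume that $h$ is a polynomial. Let
\[
\cG=\frac12\sum_{i,j=1}^{K-1}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\frac12D
\]
be the generator of the Wright-Fisher diffusion, which is symmetric with respect to $\psi$. It maps a monomial of degree $n$ to $-n(n+s-1)/2$ times itself plus terms of lower degree. After subtracting a constant, we can thus write $h=\cG f$ for a polynomial $f$, and then $\E h(Z)=0$.

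The function $Pf$ is a polynomial in $x$, $\beta$ and $1/N$, and
\begin{equation}\label{eq:G1}
Pf-f=N^{-1}\cG f+N^{-2}\cG_1f+\bigo(N^{-3}),
\end{equation}
where $\cG_1f$ is a polynomial in $x$ and $\beta$. The left-hand side has mean zero under $\pi$, so $N\E h(U)\to-\E\cG_1f(Z)$. It remains to prove that
\begin{equation}\label{eq:goal}
-\E\cG_1f(Z)=\Lambda(\cG f).
\end{equation}
For a monomial $x^a$, the moment $\E Z^a$ is rational in $\beta$, and so is $\Cov(Z^a,\log Z_i)=\partial_{\beta_i}\E Z^a$. For fixed $f$, both sides of \eqref{eq:goal} are therefore rational in $\beta$. Hence we may assume that $\beta_i>4$ for all $i$.

\emph{The one-step error.} Let $x=(k+\gamma)/M$. By \eqref{eq:fields} and \eqref{eq:Mgamma},
\[
\nu(k)=c_NM^{1-K}\psi(x)\Big(1+N^{-2}r(x)+\bigo\Big(N^{-3}\sum_{i=1}^Kx_i^{-3}\Big)\Big),
\]
where $c_N=v_s(M)/w_s(N)\to1$ and
\[
r(x)=-\sum_{i=1}^K\beta_i(\beta_i-1)\Big(\frac{\beta_i-2}{24x_i^2}+\frac s{4x_i}\Big).
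\]
Extended by zero, $\psi$ belongs to $C^3(\R^{K-1})$, and $\psi r$ and $\psi x_i^{-3}$ are continuous. The polynomials $Bf$ have bounded degree and converge to $f$. The Euler-Maclaurin formula \eqref{eq:EM}, applied in each coordinate, shows that the Riemann sum of $\psi Bf$ over the lattice $(\gamma+\Z^{K-1})/M$ equals $\E Bf(Z)+\bigo(N^{-3})$. The lattice points in the simplex that do not come from $\nabla_N$ lie within $C/N$ of its boundary, where $\psi=\bigo(N^{-3})$. Thus, by \eqref{eq:PB},
\[
\nu(Pf)=c_N\big(\nu(f)+N^{-2}\E[r(Z)f(Z)]\big)+\mathrm{o}(N^{-2}).
\]
The case $f=1$ gives $c_N=1-N^{-2}\E r(Z)+\mathrm{o}(N^{-2})$, and so $N^2\nu(Pf-f)\to\Cov(r(Z),f(Z))$.

On the other hand, $N(Bh-h)\to\cG h-\frac12Dh$ uniformly on the simplex, so that $N\nu(h)\to-\frac12\E Dh(Z)$. Integrating \eqref{eq:G1} against $\nu$ now gives
\begin{equation}\label{eq:almost}
-\E\cG_1f(Z)=-\tfrac12\E Dh(Z)-\Cov(r(Z),f(Z)).
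\end{equation}

\emph{Inverting the generator.} For $1\le i\le K$,
\[
\cG(x_i^{-1})=\frac{2-\beta_i}{2x_i^2}+\frac{s-2}{2x_i},\qquad
\cG(\log x_i)=\frac{\beta_i-1}{2x_i}-\frac{s-1}2.
\]
It follows that $\cG\varphi+r$ is constant, where
\[
\varphi(x)=-\frac1{12}\sum_{i=1}^K\frac{\beta_i(\beta_i-1)}{x_i}+\frac{7s-2}{12}\sum_{i=1}^K\beta_i\log x_i.
\]
Since all $\beta_i>4$, we can integrate by parts without boundary terms. This yields
\[
-\Cov(r(Z),f(Z))=\E[f(Z)\,\cG\varphi(Z)]=\E[\varphi(Z)\,\cG f(Z)]=\Cov(h(Z),\varphi(Z))
\]
and
\[
\E Dh(Z)=-\Cov\Big(h(Z),\sum_{i=1}^K\frac{\beta_i(\beta_i-1)}{Z_i}\Big).
\]
Substituting these identities into \eqref{eq:almost} proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{The quadrature rule}\label{app:quad}

We use the Euler-Maclaurin formula in the following form. If $a\in[0,1)$, $n\ge2$, and $H\in C^n([0,\infty))$ has bounded support, then
\begin{equation}\label{eq:EM}
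\sum_{k\ge0}H(k+a)=\int_0^\infty H-\sum_{j=1}^n\frac{\mathsf B_j(a)}{j!}H^{(j-1)}(0)+\bigo\Big(\int_0^\infty|H^{(n)}|\Big).
\end{equation}
Here the implied constant depends only on $n$, and the $\mathsf B_j$ are the Bernoulli polynomials, so that $\mathsf B_1(1/2)=0$ and $\mathsf B_2(1/2)=-1/12$.

Throughout this appendix we fix $i$, write $b=\beta_i$, and set
\[
Q(F)=\sum_{k\ge0}w_b(k)F(k+b/2)-\int_0^\infty v_b(y)F(y)\,dy.
\]
The next lemma shows that $Q$ is of second order all the way to the origin, even when $v_b$ is singular there.

\begin{lemma}\label{lem:peano}
If $F\in C^2([0,\infty))$ has bounded support, then
\[
|Q(F)|\le C\int_0^\infty(1+y)^{b-1}|F''(y)|\,dy.
\]
\end{lemma}

\begin{proof}
Substituting $F(z)=\int_0^\infty(y-z)_+F''(y)\,dy$ gives $Q(F)=\int_0^\infty\rho F''$, with the Peano kernel
\[
\rho(y)=\sum_{k\ge0}w_b(k)(y-k-b/2)_+-v_{b+2}(y).
\]
Let $y_n=n+(b+2)/2$ for $n\ge0$. The generating function of $w_b$ shows that $\sum_{k\le n}(n+1-k)w_b(k)=w_{b+2}(n)$. So \eqref{eq:fields}, with $b+2$ in place of $b$, gives
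\[
\rho(y_n)=w_{b+2}(n)-v_{b+2}(y_n)=\bigo(y_n^{b-1}).
\]
The function $\rho$ is continuous, and $\rho''=-v_b=\bigo(y_n^{b-1})$ on $(y_n,y_{n+1})$. Hence $\rho=\bigo(y_n^{b-1})$ on this interval. Finally, $\rho$ is bounded on $[0,y_0]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Write $\mathcal E=N^b\eps_b(L,R)$. Since $L\le R\le N$, the definition \eqref{eq:eps} gives
\begin{equation}\label{eq:Edominates}
N^{b-2}\le\mathcal E\quad\text{for all }b,\qquad L^{b-1}R^{-1}\le\mathcal E\quad\text{for }b\ne1.
\end{equation}

\emph{Step 1: moving the nodes.} Let $\eta=\gamma_i-b/2\in[0,C/N]$. The function $F_\eta=F(\cdot+\eta)$ satisfies the same hypotheses as $F$, and
\[
\lambda_i(F)-\mu_i(F)=Q(F_\eta)-\kappa_i\big(F_\eta(b/2)-F_\eta(0)\big)+\mu_i(F_\eta-F).
\]
If $b<1$, the last term is bounded by $C\eta M^b/R\le CL^{b-1}/R$. If $b\ge1$, then $v_b$ is nondecreasing on $\R$, and the last term is bounded by
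\[
\int_0^M\big(v_b(y)-v_b(y-\eta)\big)dy+\kappa_i\eta\le\eta v_b(M)+\kappa_i\eta\le CN^{b-2}.
\]
Both bounds are $\bigo(\mathcal E)$. Renaming $F_\eta$ as $F$, it remains to show that
\begin{equation}\label{eq:quadgoal}
\big|Q(F)-\kappa_i\big(F(b/2)-F(0)\big)\big|\le C\mathcal E.
\end{equation}

\emph{Step 2: the case $b=1$.} Here $m>4$, so $\int|F^{(m)}|\le C/(LR)$. By \eqref{eq:EM} and Taylor's theorem,
\[
Q(F)=\frac{F'(0)}{24}+\bigo\Big(\frac1{LR}\Big),\qquad
\frac{F(1/2)-F(0)}{12}=\frac{F'(0)}{24}+\bigo\Big(\frac1{LR}\Big).
\]
The leading terms cancel, which proves \eqref{eq:quadgoal}.

\emph{Step 3: the case $b\ne1$.} Now $\kappa_i=0$. Fix a smooth function $\chi$ that equals one on $[0,1]$ and zero on $[2,\infty)$, and define
\[
G(y)=F(y)-F(0)\chi(y/M),\qquad G_1(y)=G(y)\chi(y/L),\qquad G_2=G-G_1.
\]
Lemma~\ref{lem:peano} gives $|Q(F-G)|\le CN^{b-2}$. The function $G$ vanishes on $[2M,\infty)$ and satisfies \eqref{eq:Fbounds} up to a constant factor. Since $G(0)=0$, we also have
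\[
|G(y)|\le C\min\{1,y/R\}.
\]
Consequently $|G_1''|\le C/(LR)$. As $G_1$ is supported in $[0,2L]$, Lemma~\ref{lem:peano} gives $|Q(G_1)|\le CL^{b-1}/R$.

The function $G_2$ is supported in $[L,2M]$. Put $H=v_bG_2$. By \eqref{eq:fields}, we have $|w_b(k)-v_b(y)|\le Cy^{b-3}$ whenever $k\in\Z$ and $y=k+b/2\ge1$; the finitely many negative $k$ only affect the constant. Apply \eqref{eq:EM} to $H$, which vanishes near zero, with $a$ the fractional part of $b/2$. We obtain
\[
|Q(G_2)|\le CJ+C\int_L^\infty|H^{(m)}|,\qquad\text{where }J=\int_L^{3M}y^{b-3}\min\{1,y/R\}\,dy.
\]
For $y\ge L$, the $n$th derivative of $v_b(y)(1-\chi(y/L))$ is $\bigo(y^{b-1-n})$. So Leibniz's rule gives
\[
|H^{(m)}(y)|\le C\sum_{j=0}^my^{b-1-m+j}|G^{(j)}(y)|\le C\frac{y^{b-m}}R+C\frac{y^{b-m/2}}{LR}.
\]
Since $m>2b+2$, the integral of the right-hand side over $[L,\infty)$ is at most $C/(LR)\le CL^{b-1}/R$.

Finally, if $b<1$, then $J\le R^{-1}\int_L^\infty y^{b-2}dy\le CL^{b-1}/R$. If $b>1$, then $1<b'<2$ and
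\[
J\le(3M)^{b-b'}\int_0^\infty y^{b'-3}\min\{1,y/R\}\,dy\le CN^{b-b'}R^{b'-2}=C\mathcal E.
\]
Together with \eqref{eq:Edominates}, these bounds prove \eqref{eq:quadgoal}.
\end{proof}

\section{The one-step error and the Stein factors}\label{app:onestep}

This appendix proves Proposition~\ref{prop:onestep} and Lemma~\ref{lem:factors}. We first show that one round of multinomial sampling supplies the higher derivatives required in \eqref{eq:Fbounds}. Weighted bounds of this kind are classical for Bernstein polynomials \citep{DT87}, and splitting a sum into independent blocks is a standard way of bounding higher differences; see for example \citet{RR15}.

\begin{lemma}\label{lem:bernstein}
Let $f\in\cF(L,R)$ and $i<K$, and let $\partial_i$ be the derivative in the direction $e_i-e_K$. At every point $x$ of the simplex with $x_K\ge1/(2K)$,
\[
|Bf|\le1,\qquad|\partial_iBf|\le\frac NR,\qquad|\partial_i^jBf|\le CN^j\frac{(1+Nx_i)^{1-j/2}}{LR}\quad(2\le j\le m).
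\]
\end{lemma}

\begin{proof}
Differentiating the multinomial probabilities gives
\[
\partial_i^jBf(x)=N(N-1)\cdots(N-j+1)\,\E\Delta_{iK}^jf(Y),\qquad Y\sim\Mult(N-j,x).
\]
This proves the bounds for $j\le2$. For $j\ge3$, write $Y$ as a sum of $j-2$ independent vectors $Y^{(l)}\sim\Mult(n_l,x)$ with $n_l\ge cN$. Let $\sigma_l$ be the law of $Y^{(l)}+e_i$ minus the law of $Y^{(l)}+e_K$. Then $\E\Delta_{iK}^jf(Y)$ is the integral of $\Delta_{iK}^2f$ against $\sigma_1*\cdots*\sigma_{j-2}$, so its absolute value is at most $(LR)^{-1}\prod_l\|\sigma_l\|_1$.

Always $\|\sigma_l\|_1\le2$. If $x_i>0$ and $Y'\sim\Mult(n_l+1,x)$, then
\[
\sigma_l(k)=\frac{\IP(Y'=k)}{n_l+1}\Big(\frac{k_i}{x_i}-\frac{k_K}{x_K}\Big).
\]
The variable $Y_i'/x_i-Y_K'/x_K$ has mean zero and variance $(n_l+1)(x_i^{-1}+x_K^{-1})$, so the Cauchy-Schwarz inequality gives $\|\sigma_l\|_1\le C(Nx_i)^{-1/2}$. Hence $\|\sigma_l\|_1\le C(1+Nx_i)^{-1/2}$ in all cases.
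\end{proof}

To exploit the product form of $\tilde\nu$, we localise to regions where one coordinate is large. Fix a smooth function $\omega$ that is zero on $(-\infty,1/(2K)]$ and positive elsewhere, and set
\begin{equation}\label{eq:partition}
\zeta_j(x)=\frac{\omega(x_j)}{\sum_{i=1}^K\omega(x_i)},\qquad\Phi_j(x)=\Gamma(s)\,\zeta_j(x)\,v_{\beta_j}(x_j).
\end{equation}
These functions are smooth on the hyperplane $\sum_ix_i=1$ and vanish where $x_j\le1/(2K)$. Moreover $\sum_j\zeta_j=1$.

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
Let $g=Bf$. By \eqref{eq:PB},
\[
\tilde\nu(Pf)=T_1(g),\qquad\text{where }T_1(g)=\sum_{k\in\nabla_N}\tilde\nu(k)\,g\Big(\frac{k+\gamma}M\Big).
\]
Next we express $\tilde\nu(f)$ through $g$. Let $I$ range over the subsets of $\{i:\beta_i=1\}$ other than $\{1,\ldots,K\}$. Let $Z^I$ have zero coordinates on $I$, and be Dirichlet with parameters $(\beta_i)_{i\notin I}$ on the remaining coordinates. If only one coordinate remains, it equals one. Expanding the product that defines $\tilde\nu$, and using the second identity of \eqref{eq:PB} on each face, we get
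\[
\tilde\nu(f)=\sum_I\Big(-\frac1{12}\Big)^{|I|}\frac{w_{s-|I|}(N)}{w_s(N)}\,\E g(Z^I).
\]
The ratio $w_{s-|I|}(N)/w_s(N)$ equals $v_{s-|I|}(M)/v_s(M)$ when $I$ is empty, and otherwise differs from it by $\bigo(N^{-|I|-1})$. Therefore
\[
\tilde\nu(f)=T_2(g)+\bigo(N^{-2}),\qquad\text{where }T_2(g)=\sum_I\Big(-\frac1{12}\Big)^{|I|}\frac{v_{s-|I|}(M)}{v_s(M)}\,\E g(Z^I).
\]
Since $\eps_b\ge N^{-2}$, it suffices to bound $T_1(\zeta_jg)-T_2(\zeta_jg)$ for each $j$. After relabelling the types we may take $j=K$.

For $(y_1,\ldots,y_{K-1})\in[0,\infty)^{K-1}$ put $y_K=M-\sum_{i<K}y_i$, and define the smooth function
\[
F(y_1,\ldots,y_{K-1})=\Phi_K(y/M)\,g(y/M),
\]
which vanishes unless $y_K>M/(2K)$. By \eqref{eq:partition},
\begin{equation}\label{eq:Fidentity}
\frac{v_{\beta_K}(y_K)}{v_s(M)}\,(\zeta_Kg)(y/M)=M^{\beta_K-s}F(y_1,\ldots,y_{K-1}).
\end{equation}
In $T_2(\zeta_Kg)$ the terms with $K\in I$ vanish. For $K\notin I$, the coordinates $(MZ^I_i)_{i\notin I,\,i<K}$ have density $\prod_{i\notin I}v_{\beta_i}(y_i)/v_{s-|I|}(M)$. Using \eqref{eq:Fidentity} and summing over $I$, we find
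\[
T_2(\zeta_Kg)=M^{\beta_K-s}\,(\mu_1\otimes\cdots\otimes\mu_{K-1})(F).
\]
In $T_1(\zeta_Kg)$ only the points $y=k+\gamma$ with $y_K>M/(2K)$ contribute. For large $N$ this condition forces $k_K\ge cN$, so the constraint $k_K\ge0$ is automatic. At these points, \eqref{eq:fields} and \eqref{eq:Mgamma} give
\[
\frac{\tilde w_K(k_K)}{w_s(N)}=\frac{v_{\beta_K}(y_K)}{v_s(M)}\big(1+\bigo(N^{-2})\big).
\]
Since $|g|\le1$ and $\tilde\nu$ is a positive measure of mass at most one, it follows that
\[
T_1(\zeta_Kg)=M^{\beta_K-s}\,(\lambda_1\otimes\cdots\otimes\lambda_{K-1})(F)+\bigo(N^{-2}).
\]

Now regard $F$ as a function of a single $y_i$, with the other coordinates fixed. By Lemma~\ref{lem:bernstein} and Leibniz's rule, $|F|\le C$, $|\partial_{y_i}F|\le C/R$, and for $2\le j\le m$,
\[
|\partial_{y_i}^jF|\le C\Big(N^{-j}+\frac{N^{1-j}}R+\sum_{n=2}^jN^{n-j}\frac{(1+y_i)^{1-n/2}}{LR}\Big)\le C\,\frac{(1+y_i)^{1-j/2}}{LR}.
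\]
The last step uses $L\le R\le N$ and the fact that $y_i\le2N$ on the support of $F$. Thus Lemma~\ref{lem:quad} applies to $F/C$ in each coordinate, uniformly in the others. On $[0,M]$, the measures $\lambda_l$ and $\mu_l$ have total variation at most $CN^{\beta_l}$. Replacing $\lambda_i$ by $\mu_i$ one coordinate at a time, we obtain
\[
\Big|\Big(\bigotimes_{i<K}\lambda_i-\bigotimes_{i<K}\mu_i\Big)(F)\Big|\le CN^{s-\beta_K}\sum_{i<K}\eps_{\beta_i}(L,R).
\]
Multiplying by $M^{\beta_K-s}$ completes the proof.
\end{proof}

The last proof of this appendix combines the coupling of \citet{BG25} with an estimate for the number of mutation-free lines of descent. The diffusion analogue of this process was studied by \citet{Griffiths80} and \citet{Tavare84}, and \citet{GRR17} used it to bound Stein factors for the Dirichlet distribution.

\begin{proof}[Proof of Lemma~\ref{lem:factors}]
Label the individuals of generation $0$ by $1,\ldots,N$, and use the same parent choices and mutations for every assignment of their types $\tau_1,\ldots,\tau_N$. Let $W_r$ be the number of individuals in generation $t$ that descend from individual $r$ along a line without mutations. Then
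\[
X(t)=\sum_{r=1}^NW_re_{\tau_r}+\Xi,
\]
where neither $(W_r)$ nor $\Xi$ depends on the initial types. The vector $(W_r)$ is exchangeable and its sum is at most $N$.

A first difference of $f_t$ is obtained by changing $\tau_1$, and a second difference by changing $\tau_1$ and $\tau_2$. The corresponding first difference of $h(X(t))$ vanishes if $W_1=0$, and the second difference vanishes if $W_1W_2=0$. In case (a) this gives
\begin{equation}\label{eq:diffa}
|\Delta_{ij}f_t|\le\IP(W_1>0),\qquad|\Delta_{ij}\Delta_{i'j'}f_t|\le2\,\IP(W_1>0,W_2>0),
\end{equation}
and in case (b) it gives
\begin{equation}\label{eq:diffb}
|\Delta_{ij}f_t|\le\frac2N\E W_1,\qquad|\Delta_{ij}\Delta_{i'j'}f_t|\le\frac4N\E\big[W_11\{W_2>0\}\big].
\end{equation}
Let $A_t$ be the number of $r$ with $W_r>0$, and set $a_t=\E A_t$ and $u_t=\E A_t(A_t-1)$. By exchangeability,
\begin{equation}\label{eq:exch}
\begin{gathered}
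\E W_1=(1-\Sigma)^t,\qquad\IP(W_1>0)=\frac{a_t}N,\qquad\IP(W_1>0,W_2>0)=\frac{u_t}{N(N-1)},\\
\E\big[W_11\{W_2>0\}\big]=\frac1{N-1}\E\Big[1\{W_2>0\}\sum_{r\ne2}W_r\Big]\le\frac{a_t}{N-1}.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{eq:ancestors}
a_t\le Ce^{-\Sigma t}N/L_t,\qquad u_t\le Ce^{-\Sigma t}N^2/L_t^2.
\end{equation}

Tracing lines backwards shows that $A_t$ has the law of the $t$th state of the following Markov chain, started from $N$. From state $a$, each of $a$ balls is discarded with probability $\Sigma$ and is otherwise thrown into one of $N$ boxes at random. The next state $A'$ is the number of occupied boxes. Since $A'$ is at most the number of balls thrown,
\begin{equation}\label{eq:decay}
a_{t+1}\le(1-\Sigma)a_t,\qquad u_{t+1}\le(1-\Sigma)^2u_t.
\end{equation}
If we instead ignore the discarding, Bonferroni's inequality gives, for $a\le N$,
\[
\E A'\le a-\binom a2N^{-1}+\binom a3N^{-2}\le a-\frac{a(a-1)}{3N}.
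\]
We have $A'(A'-1)\le(a-1)A'$, and $a(a-1)^2\ge2^{-1/2}(a(a-1))^{3/2}$ for integers $a\ge0$. By Jensen's inequality,
\[
u_{t+1}\le u_t-\frac{\E A_t(A_t-1)^2}{3N}\le u_t\Big(1-\frac{u_t^{1/2}}{5N}\Big).
\]
Hence $u_{t+1}^{-1/2}\ge u_t^{-1/2}+1/(10N)$. As $u_0\le N^2$, we get $u_t^{1/2}\le10N/(t+1)$, and also $a_t\le1+u_t^{1/2}$. This proves \eqref{eq:ancestors} for $t<N$, because then $e^{\Sigma t}\le e^{s/2}$. For $t\ge N$, apply \eqref{eq:decay} from time $N-1$ onwards.

The required bounds on first and second differences follow from \eqref{eq:diffa}--\eqref{eq:ancestors}. It remains to bound $f_t$ itself. We have $\pi(f_t)=0$, and any two states are linked by changing the types of at most $N$ individuals. So $|f_t|\le N\max_{i,j,k}|\Delta_{ij}f_t(k)|$. This gives $|f_t|\le Ce^{-\Sigma t}$ in case (b), and in case (a) when $t\ge N$. In case (a) with $t<N$, we use $|f_t|\le1\le e^{s/2}e^{-\Sigma t}$.
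\end{proof}

\section{The Dirichlet-multinomial distribution}\label{app:polya}

\begin{proof}[Proof of Lemma~\ref{lem:polya}]
\emph{The coupling.} For $n\ge0$, let $Y$ be Dirichlet-multinomial with $n$ trials and parameter $\beta$. We construct a coupling with $\|Y-nZ\|_1\le C$, where $C$ does not depend on $n$. This is trivial for bounded $n$, so let $n$ be large.

We start with the first coordinate. Put $b=\beta_1$ and $\phi(x)=\Gamma(s)v_{s-b}(1-x)$, which is smooth and positive on $[0,3/4]$. On $(0,3n/4]$ the variable $nZ_1$ has density $n^{-b}v_b(y)\phi(y/n)$, and for $0\le j\le3n/4$,
\[
\IP(Y_1=j)=n^{-b}w_b(j)\phi(j/n)\big(1+\bigo(1/n)\big).
\]
By \eqref{eq:fields},
\[
\sum_{j\le y}w_b(j)-\int_0^yv_b=w_{b+1}(\lfloor y\rfloor)-v_{b+1}(y)=\bigo\big((1+y)^{b-1}\big).
\]
Integrating by parts against $\phi(\cdot/n)$, we obtain for $0\le y\le3n/4$ that
\[
|\IP(Y_1\le y)-\IP(nZ_1\le y)|\le Cn^{-b}\Big((1+y)^{b-1}+\frac{(1+y)^b}n\Big)\le Cn^{-b}(1+y)^{b-1}.
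\]
For $\ell\ge2$ we have
\[
\int_y^{y+\ell}z^{b-1}dz\ge(1+y)^{b-1}\int_1^\ell z^{\min\{b,1\}-1}dz\quad(y\ge0),\qquad
\int_{y-\ell}^yz^{b-1}dz\ge c\,\ell\,(1+y)^{b-1}\quad(y\ge\ell).
\]
So, for a sufficiently large constant $\ell$, all large $n$ and all $y\le2n/3$,
\[
\IP(nZ_1\le y-\ell)\le\IP(Y_1\le y)\le\IP(nZ_1\le y+\ell).
\]
The same argument for $n-Y_1$ and $1-Z_1$ extends these inequalities to all $y$. The quantile coupling therefore has $|Y_1-nZ_1|\le\ell$, which settles the case $K=2$.

For $K>2$, recall that $(Z_2,\ldots,Z_K)=(1-Z_1)Z'$, where $Z'\sim\Dir(\beta_2,\ldots,\beta_K)$ is independent of $Z_1$. Given $Y_1$, the vector $(Y_2,\ldots,Y_K)$ is Dirichlet-multinomial with $n-Y_1$ trials and the same parameters as $Z'$. Conditionally on $(Y_1,Z_1)$, induction on $K$ couples it within a bounded distance of $(n-Y_1)Z'$, which in turn is within $\ell$ of $n(1-Z_1)Z'$.

\emph{Convex sets.} We now work in $\R^{K-1}$. First,
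\begin{equation}\label{eq:shift}
\dTV(Z,Z+u)\le C\|u\|_1^\theta\qquad\text{for }\|u\|_1\le1.
\end{equation}
Indeed, by \eqref{eq:partition}, $\psi=\sum_j\Phi_j\prod_{i\ne j}v_{\beta_i}(x_i)$. Write the $j$th term in the coordinates $(x_i)_{i\ne j}$ and shift one factor at a time. The factor $\Phi_j$ is smooth, and $\int_{-2}^2|v_b(x+z)-v_b(x)|\,dx\le C|z|^{\min\{1,b\}}$ for $|z|\le1$. This gives \eqref{eq:shift}.

Next, let $S$ be convex and put $H=\{x-tu:x\in S,\ t\ge0\}$. If $x+u\in H$, then $x\in H$. If $x\in S$ and $x+u\in H$, then $x+u\in S$ by convexity. Hence
\[
\IP(Z\in S,\ Z+u\notin S)\le\IP(Z\in H)-\IP(Z+u\in H)\le\dTV(Z,Z+u).
\]
Let $T$ be a closed cube, centred at the origin and with side $\bigo(1/N)$, such that $V-Z\in T$ under the coupling. We have $x+T\subset S$ exactly when $x+u\in S$ for every vertex $u$ of $T$. Summing the last display over the vertices and using \eqref{eq:shift} gives, for every convex $S$,
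\begin{equation}\label{eq:inner}
\IP(Z+T\subset S)\ge\IP(Z\in S)-CN^{-\theta}.
\end{equation}
In particular, $\IP(V\in S)\ge\IP(Z\in S)-CN^{-\theta}$.

For the other direction, apply \eqref{eq:inner} to the convex set $\bar S+T$. By the separating hyperplane theorem, $x+T\subset\bar S+T$ implies $x\in\bar S$. The boundary of a convex set is Lebesgue null, so
\[
\IP(V\in S)\le\IP(Z\in\bar S+T)\le\IP(Z\in\bar S)+CN^{-\theta}=\IP(Z\in S)+CN^{-\theta}.\qedhere
\]
\end{proof}

\end{document}
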